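\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\g{{\mathfrak g}}
\newcommand\s{{\mathfrak s}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fsl{{\mathfrak{sl}}}
\newcommand\fso{{\mathfrak{so}}}
\newcommand\p{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Lie algebras acting analytically on surfaces and 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every connected surface without boundary, compact or not, we determine all finite-dimensional Lie algebras that act on it effectively by complete real-analytic vector fields. This solves in dimension two the analytic case of a problem of Hirsch.

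In dimension three we prove that a closed orientable manifold of positive simplicial volume carries a non-solvable finite-dimensional Lie algebra of analytic vector fields if and only if it fibers over the circle. Since $\mathfrak{sl}(2,\mathbb R)$ acts smoothly on every closed orientable 3-manifold, this disproves the conjecture that a semisimple Lie algebra which acts effectively and smoothly on a manifold also acts effectively and analytically on it.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a classical theorem of Mostow \cite{Mo}, exactly seven surfaces admit a transitive action of a Lie group: the sphere, the projective plane, the torus, the Klein bottle, the plane, the cylinder and the M\"obius band. We call them the \emph{homogeneous surfaces}.

Without transitivity all surfaces enter the picture, and in the analytic category the possibilities depend on the Lie algebra in a delicate way. Take, for $c\neq0,1$, the algebra
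\begin{equation}\label{ex}
\langle \p_x,\ \p_y,\ e^{x}\p_y,\ e^{cx}\p_y\rangle .
\end{equation}
We will see that for rational $c$ it is isomorphic to an algebra of complete analytic vector fields on every surface. For irrational $c$ this holds only on the plane and the cylinder.

This leads to the question: which Lie algebras act effectively and analytically on a given manifold? It is the analytic case of the problem addressed by Hirsch in \cite{H1,H2}. For surfaces several parts of the answer were known. Schneider \cite{Sc} and Stowe \cite{St} classified the analytic actions of $SL(2,\R)$ on compact surfaces. Hirsch and Weinstein \cite{HW} proved a fixed point theorem for supersoluble groups. Turiel \cite{T} described the algebras that can act without fixed points on a compact surface of nonzero Euler characteristic. He also obtained actions of low-dimensional triangular groups, such as the affine group of the line, on all compact surfaces. Obstructions in terms of the Euler characteristic are given in \cite{H1,H2}.

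We give the complete answer for all surfaces, including those of infinite type. It involves three families of Lie algebras:
\begin{align*}
\fp_r&=\langle \p_x,\ x\p_x,\ x^2\p_x+rxy\p_y,\ y\p_y,\ \p_y,\ x\p_y,\dots,x^r\p_y\rangle,\\
\fb_r&=\langle \p_x,\ x\p_x,\ y\p_y,\ \p_y,\ x\p_y,\dots,x^r\p_y\rangle,\\
\fa_V&=\langle \p_x,\ y\p_y\rangle\ltimes V\p_y .
\end{align*}
Here $r\ge0$, and $V\neq0$ is a finite-dimensional space of real functions of $x$ that is closed under differentiation. Theorem \ref{T1} states that \emph{a Lie algebra acts effectively and analytically on a surface if and only if it embeds into one of the algebras in the corresponding row of Table \ref{tab}}.

\begin{table}[h]
\begin{tabular}{|l|l|}
\hline
Surface & Lie algebras\\ \hline\hline
sphere & $\fsl(3)$,\quad $\fso(3,1)$,\quad $\fp_r$ $(r\ge1)$\\ \hline
projective plane & $\fsl(3)$,\quad $\fp_r$ $(r\ge1)$\\ \hline
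torus & $\fsl(2)\oplus\fsl(2)$,\quad $\fp_r$ $(r\ge1)$\\ \hline
Klein bottle, M\"obius band & $\fp_r$ $(r\ge0)$\\ \hline
plane, cylinder & $\fsl(2)\oplus\fsl(2)$,\quad $\fp_r$ $(r\ge1)$,\quad $\fa_V$\\ \hline
any other surface & $\fb_r$ $(r\ge0)$\\ \hline
\end{tabular}
\medskip
\caption{Analytic actions on surfaces. All Lie algebras are real.}\label{tab}
\end{table}

The case of non-compact surfaces has an application in dimension three, where such surfaces occur in the singular set of an action. Theorem \ref{T2} states that \emph{a closed orientable 3-manifold of positive simplicial volume, for instance a hyperbolic one, admits an effective analytic action of a non-solvable Lie algebra if and only if it fibers over the circle}.

The introduction of \cite{H1} records the conjecture that a semisimple Lie algebra with an effective smooth action on a manifold also has an effective analytic action on it. Corollary \ref{C2} shows that this is false for $\fsl(2)$ on every non-fibered closed orientable hyperbolic 3-manifold.

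In \S\ref{S1} we derive the obstructions for surfaces from Lie's local classification, which is recalled in Appendix \ref{A}. In \S\ref{S2} we construct the actions, and \S\ref{S3} treats 3-manifolds. Some remaining questions are collected in \S\ref{S4}.

\section{Obstructions on surfaces}\label{S1}

\subsection{Recollection on analytic actions}

Manifolds are connected, second countable, real-analytic and without boundary. Lie algebras are real and finite-dimensional. An \emph{action} of $\g$ on $M$ is a homomorphism from $\g$ to the vector fields on $M$ whose image consists of complete fields. It is analytic unless stated otherwise. It is \emph{effective} if it is injective, and then we identify $\g$ with its image.

Every action integrates to an action of the simply connected Lie group of $\g$ \cite{Pa}. By the embedding theorem \cite{Gra}, diffeomorphic analytic manifolds are analytically diffeomorphic, so we may construct actions in any convenient analytic structure.

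Restriction of analytic vector fields to an open set is injective. Hence Lie's classification, in the real form given in \cite{GKO}, yields the following (see Appendix \ref{A}).

\begin{prop}\label{Lie}
Let $\g$ act effectively on a surface. Then one of the following holds.
\begin{itemize}
\item[(a)] $\g$ is isomorphic to $\fso(3)$, $\fso(3,1)$ or $\fsl(3)$.
\item[(b)] In some chart $\g$ equals $\fp_0$ or $\langle\p_x,x\p_x,x^2\p_x\rangle\oplus\langle\p_y,y\p_y,y^2\p_y\rangle$.
\item[(c)] $\g$ embeds into some $\fp_r$, $r\ge1$, and $\operatorname{ad}X$ has a non-real eigenvalue for some $X\in\g$.
\item[(d)] $\g$ embeds into some $\fb_r$.
\item[(e)] In some chart $\langle\p_x\rangle\ltimes V\p_y\subset\g\subset\fa_V$.
\end{itemize}
\end{prop}

Note that $\fb_r\subset\fb_{r+1}\subset\fp_{r+1}$ and $\fp_0\subset\fsl(2)\oplus\fsl(2)$.

We need two more realizations of $\fp_r$ for $r\geq1$. Let $E=u\p_u+v\p_v$ on $\R^2(u,v)$ and consider
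\begin{equation}\label{lin}
\{\text{linear vector fields}\}\ltimes\{P(u,v)E:\ P\text{ a homogeneous polynomial of degree }r\}.
\end{equation}
In the coordinates $x=u/v$, $y=v^{-r}$ this is $\fp_r$, with $PE=-rP(x,1)\p_y$. If instead we use polar coordinates $(\rho,\theta)$ and put $y=\rho^{-r}$, then the linear fields and the fields $PE$ become, respectively,
\begin{equation}\label{pol}
a(\theta)\p_\theta+b(\theta)\,y\p_y\qquad\text{and}\qquad -rP(\cos\theta,\sin\theta)\,\p_y .
\end{equation}
Here $a,b$ are trigonometric polynomials, and the fields of the first kind include $\p_\theta$ and $y\p_y$.

\subsection{Algebras with a non-real eigenvalue}

For compact manifolds, non-real eigenvalues were related to the Euler characteristic by Hirsch \cite{H1,H2}. The next argument does not need compactness.

\begin{prop}\label{nonreal}
Let $\g$ act effectively on a surface $M$. If $\operatorname{ad}X$ has a non-real eigenvalue for some $X\in\g$, then $M$ is one of the seven homogeneous surfaces.
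\end{prop}

\begin{proof}
Let $[X,Y]=\lambda Y$ with $0\ne Y\in\g\otimes\C$ and $\beta=\operatorname{Im}\lambda\neq0$. The flow $\varphi_t$ of $X$ satisfies $\varphi_t^*X=X$ and $\varphi_t^*Y=e^{\lambda t}Y$. We define a function $\theta$ with values in $\R/\pi\Z$ on a dense open $\varphi_t$-invariant set. If $X\wedge Y\not\equiv0$, then $\theta$ is the argument of the coefficient of $X\wedge Y$ in a chart; modulo $\pi$ it does not depend on the chart. If $X\wedge Y\equiv0$, then $Y=hX$ where $X$ and $Y$ are nonzero, and $\theta=\arg h$. In both cases
\begin{equation}\label{shift}
\theta\circ\varphi_t=\theta+\beta t .
\end{equation}

Near any point $p\in M$ we have $\theta=\arg f$ modulo $\pi$ for a complex-valued analytic function $f\not\equiv0$; in the second case $f$ is a component of $Y$. The ring of real-analytic germs at $p$ is factorial, so $f=f_0(f_1+if_2)$ with real germs $f_j$ such that $f_1,f_2$ are coprime. Coprime germs in two variables have no common zeros in a punctured neighborhood of $p$, and $\theta$ extends analytically to that neighborhood.

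Thus the set $I$ of points to which $\theta$ does not extend analytically is closed and discrete. By \eqref{shift} it is invariant under $\varphi_t$, and the flow exhibits the connected surface $M\setminus I$ as the mapping torus of a diffeomorphism of the 1-manifold $\theta^{-1}(0)$. If this 1-manifold has finitely many components, then $M\setminus I$ is a torus, Klein bottle, cylinder or M\"obius band. Otherwise it is a plane or cylinder.

Each point of $I$ is an end of $M\setminus I$. Filling in ends of the above surfaces by points produces only the plane, the sphere and the projective plane.
\end{proof}

This applies in cases (a), (b) and (c) of Proposition \ref{Lie}.

\subsection{Algebras of types (a) and (b)}

\begin{prop}\label{ab}
In case {\rm(a)} the surface is the sphere or the projective plane, and it is the sphere if $\g\simeq\fso(3,1)$. In case {\rm(b)} it is neither of these two, and it is orientable if $\g\simeq\fsl(2)\oplus\fsl(2)$.
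\end{prop}

\begin{proof}
In case (a) the algebra contains $\fso(3)$, which has no 2-dimensional subalgebra. So $SU(2)$ has a compact open orbit, and $M$ is $S^2$ or $\R P^2$. If $\g\simeq\fso(3,1)$, then $SL(2,\C)$ is transitive. The isotropy algebra has real dimension 4, hence is a Borel subalgebra. Its normalizer is connected, so $M=\C P^1$.

In case (b) let $\s\simeq\fsl(2)$ be an ideal of $\g$. Its fields are pairwise collinear in a chart, hence everywhere.

Suppose that $\s$ has a fixed point $p$. If the linear parts at $p$ were zero, then $\s=[\s,\s]$ would vanish to infinite order at $p$. So the linear parts form the standard representation of $\fsl(2)$, which contradicts collinearity.

Therefore all isotropy algebras $\s_p$ are Borel subalgebras, and $p\mapsto\s_p$ is an equivariant analytic map $\theta\colon M\to\R P^1$. An elliptic element $K\in\s$ satisfies $d\theta(K)\ne0$ everywhere. In particular $K$ has no zeros, which excludes $S^2$ and $\R P^2$.

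If $\g=\s_1\oplus\s_2$, we get two maps $\theta_1,\theta_2$ and two fields $K_1,K_2$. The ideals commute, so $d\theta_i(K_j)=0$ for $i\ne j$. Thus $K_1,K_2$ is a global frame.
\end{proof}

\subsection{Algebras with exponential coefficients}

\begin{prop}\label{exp}
In case {\rm(e)}, either $\g$ satisfies {\rm(c)} or {\rm(d)}, or $M$ is the plane or the cylinder.
\end{prop}

\begin{proof}
Let $X\in\g$ be the field that equals $\p_x$ in the chart. Let $\Lambda=\bar\Lambda$ be the spectrum of $D=d/dx$ on $V_\C=V\otimes\C$, and let $L\subset\C$ be the additive group generated by the differences of elements of $\Lambda$. For real $\lambda$ the substitution $y\mapsto e^{-\lambda x}y$ takes $\fa_V$ to $\fa_{e^{-\lambda x}V}$. So we may translate $\Lambda$ by real numbers. By rescaling $x$ we may also multiply it by nonzero real numbers.

\smallskip
\noindent$\bullet$ \emph{$L=0$.} We may assume $\Lambda=\{0\}$. Then $V$ consists of polynomials and $\fa_V\subset\fb_r$ for some $r$.

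\smallskip
\noindent$\bullet$ \emph{$L=\mu\Z\ne0$ and $D$ is diagonalizable.} Since $\bar L=L$, the number $\mu$ is real or purely imaginary.

If $\mu$ is real, so is $\Lambda$, and we may assume $\Lambda\subset\{0,1,\dots,r\}$. Then the substitution $x\mapsto e^x$ takes $\fa_V$ into $\fb_r$.

If $\mu$ is imaginary, all elements of $\Lambda$ have the same real part, which we may assume to be zero. Then $2\lambda=\lambda-\bar\lambda\in L$ for $\lambda\in\Lambda$, so we may assume $\Lambda\subset2i\Z$. For large even $r$ the elements of $V$ have the form $P(\cos x,\sin x)$ with $P$ homogeneous of degree $r$. By \eqref{pol}, $\fa_V$ embeds into $\fp_r$. As $\Lambda\not\subset\R$, condition (c) holds.

\smallskip
\noindent$\bullet$ \emph{The remaining cases.} Either (i) $L$ contains rationally independent numbers $\mu_1,\mu_2$, or (ii) $L\neq0$ and $D$ is not diagonalizable.

Call a function on $M$ meromorphic if locally it is a quotient of complex-valued analytic functions. Such functions form a field, and an identity between them that holds on an open set holds everywhere. The global complex vector fields corresponding to $V_\C\p_y$ are pairwise collinear, so their ratios are meromorphic on $M$. Hence $e^{\mu x}$ extends to a meromorphic function $f_\mu$ for each $\mu\in L$. In case (ii) the function $x$ extends as well. The closed meromorphic form
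\[
\alpha=\frac{df_\mu}{\mu f_\mu},\qquad 0\neq\mu\in L,
\]
equals $dx$ in the chart. So it is independent of $\mu$, and $\alpha(X)=1$.

Let $q$ be an irreducible complex-valued analytic germ at a point of $M$, and let $k_\mu\in\Z$ be the order of $f_\mu$ along $q$. Then $\alpha-(k_\mu/\mu)\,dq/q$ has no pole along $q$, and $q$ does not divide $dq$. In case (i) this gives $k_{\mu_1}/\mu_1=k_{\mu_2}/\mu_2$, so both orders vanish. In case (ii) $\alpha$ is the differential of a meromorphic function. Such a differential has along $q$ either no pole or a pole of order at least two, so again $k_\mu=0$. Consequently the functions $f_\mu$ are analytic and nowhere zero, and $\alpha$ is analytic.

Moreover, $\alpha$ is exact. In case (i) each period $c$ of $\alpha$ satisfies $\mu_1c,\mu_2c\in2\pi i\Z$, whence $c=0$. In case (ii) the meromorphic primitive of $\alpha$ has no poles.

The real part $t$ of a primitive satisfies $X(t)=1$. Since $X$ is complete, $M\simeq\R\times t^{-1}(0)$, which is the plane or the cylinder.
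\end{proof}

\section{Actions on surfaces}\label{S2}

We will use two operations at a fixed point $p$ of an action. In polar coordinates $(\rho,\vartheta)$ centered at $p$, an analytic field vanishing at $p$ has the form
\begin{equation}\label{blow}
A(\rho,\vartheta)\,\rho\p_\rho+B(\rho,\vartheta)\,\p_\vartheta,
\end{equation}
where $A,B$ are analytic for $|\rho|<\varepsilon$ and invariant under $(\rho,\vartheta)\mapsto(-\rho,\vartheta+\pi)$. So the action lifts to the \emph{blow-up} at $p$.

Next, the substitution $\rho=\tau^2$ turns \eqref{blow} into $\frac12A(\tau^2,\vartheta)\tau\p_\tau+B(\tau^2,\vartheta)\p_\vartheta$. This field is analytic, tangent to $\{\tau=0\}$ and invariant under $\tau\mapsto-\tau$. So we can \emph{cut the surface open} at $p$, replacing $p$ by the circle of rays at $p$, and glue two copies of this boundary circle by the identity map. The action is analytic across the seam. Surgeries of this kind were used for lattice actions by Katok and Lewis \cite{KL}.

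\subsection{The homogeneous surfaces}\label{seven}

The algebra $\fsl(3)$ acts projectively on $\R P^2$ and $S^2$, and $\fso(3,1)$ acts conformally on $S^2$. The algebra $\fsl(2)\oplus\fsl(2)$ acts on the torus $\R P^1\times\R P^1$ and on its coverings. The fields of $\fa_V$ are complete on the plane and extend to complete fields on the cylinder $\R\times\R P^1$. It remains to treat $\fp_r$.

Let $r\ge1$. Formulas \eqref{pol} make sense on the entire cylinder $S^1(\theta)\times\R(y)$. The reflection $y\mapsto-y$ preserves the fields of the first kind and changes the sign of those of the second kind. Attach two copies of $\R^2(u,v)$ to the cylinder by $y=\rho^{-r}$ and $y=-\rho^{-r}$. This adds one point at each end, and by \eqref{lin} the fields extend analytically to these two poles and vanish there. We get an effective action of $\fp_r$ on $S^2$. Blowing up one pole gives an action on $\R P^2$.

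For every $r\ge0$, the algebra $\fp_r$ is realized by fields $a(\theta)\p_\theta+(b(\theta)y+c(\theta))\p_y$ with analytic $2\pi$-periodic coefficients. For $r\geq1$ this is \eqref{pol}, and for $r=0$ we put $x=\tan\theta$. The substitution $y=\sin\psi/\cos^2\psi$ gives
\[
\p_y=\frac{\cos^3\psi}{1+\sin^2\psi}\,\p_\psi,\qquad y\p_y=\frac{\sin\psi\cos\psi}{1+\sin^2\psi}\,\p_\psi .
\]
We obtain bounded, hence complete, analytic fields on the plane $\R^2(\theta,\psi)$. They are invariant under
\[
(\theta,\psi)\mapsto(\theta+2\pi,\psi),\qquad(\theta,\psi)\mapsto(\theta,\psi+2\pi),\qquad(\theta,\psi)\mapsto(\theta+2\pi,\pi-\psi).
\]
So they descend to the cylinder, the torus, the M\"obius band and the Klein bottle.

\subsection{Arbitrary surfaces}

\begin{prop}\label{all}
The algebra $\fb_r$ acts effectively on every surface.
\end{prop}

\begin{proof}
Restrict the above action of $\fp_{r+1}$ on $S^2$ to $\fb_r$. In realization \eqref{lin} this subalgebra is spanned by $v\p_u$, $u\p_u$, $v\p_v$ and the fields $PE$ with $P$ divisible by $v$. It fixes the two poles $p_1,p_2$. By \eqref{pol} it also fixes the point $p_3$ with $\theta=0$, $y=0$.

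Cutting the sphere open at one, two or three of these points gives discs $\Pi_i$, annuli $\Pi_{ij}$ and a pair of pants $\Pi_{123}$. Blowing up $\Pi_1$ at $p_2$ gives a compact M\"obius band. Each boundary circle of these models is a copy of the circle $C_i$ of rays at some $p_i$. Any two copies of the same $C_i$ can be glued by the identity map.

A given surface $M$ has an exhaustion by compact subsurfaces. So a locally finite family of disjoint two-sided circles cuts it into discs, annuli, pairs of pants and M\"obius bands. Identify each piece with a model. Then $M$ is recovered from the models by gluing homeomorphisms $C_i\to C_j$. Its topological type depends only on the degrees $\pm1$ of these maps, where the $C_i$ are oriented as the boundary of $\Pi_{123}$.

Replace each gluing map $C_i\to C_j$ by a chain of annuli $\Pi_{ii_1},\Pi_{i_1i_2},\dots,\Pi_{i_{k-1}j}$, attached by identity maps. Topologically this amounts to a gluing map of degree $(-1)^k$. The chain corresponds to a walk of length $k$ from $i$ to $j$ in the triangle with vertices $1,2,3$. Walks of either parity exist, so we can match the required degree.

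The result is an analytic surface homeomorphic, hence diffeomorphic, to $M$, with an algebra of analytic fields isomorphic to $\fb_r$. The fields are complete because the surface is a union of compact invariant pieces.
\end{proof}

\begin{theorem}\label{T1}
A Lie algebra has an effective analytic action on a surface $M$ if and only if it is isomorphic to a subalgebra of one of the algebras listed for $M$ in Table \ref{tab}.
\end{theorem}

\begin{proof}
The listed algebras act by \S\ref{seven} and Proposition \ref{all}. Conversely, let $\g$ act effectively on $M$ and apply Proposition \ref{Lie}. Case (d) is covered by every row of the table. In case (c) the surface is homogeneous by Proposition \ref{nonreal}, and its row contains all $\fp_r$ with $r\ge1$. Cases (a) and (b) are covered by Propositions \ref{nonreal} and \ref{ab}. By Proposition \ref{exp}, case (e) reduces to (c) or (d) unless $M$ is the plane or the cylinder, and that row contains $\fa_V$.
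\end{proof}

\begin{remark}
Algebra \eqref{ex} occurs in Lie's list only as No.~22, with $\Lambda$ proportional to $\{0,1,c\}$. The claim made in the Introduction therefore follows from Proposition \ref{all} and the proof of Proposition \ref{exp}.
\end{remark}

Let $B_r$ be the group of maps $(x,y)\mapsto(ax+b,\,cy+P(x))$ with $a,c>0$ and $\deg P\le r$.

\begin{cor}\label{C1}
Let $M$ be a surface other than the seven homogeneous ones. A connected Lie group acts effectively and analytically on $M$ if and only if it is isomorphic to a connected Lie subgroup of some $B_r$.
\end{cor}

\begin{proof}
The group $B_r$ is simply connected and split solvable. So each connected Lie subgroup $H\subset B_r$ is simply connected, and its center is a vector group. By Theorem \ref{T1} it suffices to show that an action of $H$ on $M$ with discrete kernel is effective. A nontrivial discrete kernel is central and would yield an effective circle action on $M$. Only the seven homogeneous surfaces have such actions (see e.g.\ \cite{H2}).
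\end{proof}

\section{Non-solvable algebras on 3-manifolds}\label{S3}

In this section $M$ is a closed orientable 3-manifold, $\s=\fsl(2)$, and $G$ is the simply connected group of $\s$. The center of $G$ is generated by $z=\exp K$ for a suitable elliptic element $K\in\s$, and $G/\langle z^2\rangle=SL(2,\R)$.

We need three facts about the simplicial volume $\|M\|$.
\begin{itemize}
\item[(V1)] If $M$ is hyperbolic, then $\|M\|>0$ (Gromov and Thurston, see \cite{Gro}).
\item[(V2)] If $M$ has a nontrivial smooth circle action, then $\|M\|=0$ \cite{Gro,Y}.
\item[(V3)] Suppose that $M$ is covered by connected open sets with amenable fundamental groups, and that each point lies in at most three of them. Then $\|M\|=0$ \cite[\S3.1]{Gro}.
\end{itemize}

We will pass to a minimal non-solvable subalgebra and separate its generic orbits from the singular ones by a relative invariant, in the first place the Lie determinant. This is a standard procedure for invariant differential equations, cf.\ \cite[\S2.1]{KS}.

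\subsection{Two constructions}

\begin{prop}\label{constr}
The algebra $\s$ has an effective smooth action on $M$. If $M$ fibers over the circle, then $\s$ has an effective analytic action on $M$.
\end{prop}

\begin{proof}
By Alexander's theorem \cite{A}, $M$ has an open book decomposition. Thus there are a link $B$, a tubular neighborhood $B\times D^2$ and a fibration $\theta\colon M\setminus B\to\R/2\pi\Z$ that equals the polar angle of $D^2$ on this neighborhood. Choose a smooth field $T$ on $M\setminus B$ with $T(\theta)=1$ that equals $\p_\theta$ on the neighborhood. Let $W=\chi(\rho)\rho\p_\rho$, extended by zero, where $\chi=1$ near the center of $D^2$ and $\chi=0$ near its boundary. Then
\begin{equation}\label{TW}
[T,W]=0,\qquad T(\theta)=1,\qquad W(\theta)=0 .
\end{equation}
Write a traceless linear field on $\R^2$ as $a(\theta)\p_\theta+b(\theta)\rho\p_\rho$ and assign to it the field $a(\theta)T+b(\theta)W$. By \eqref{TW} this assignment preserves brackets. Near $B$ it is the linear action on the factor $D^2$, so it extends smoothly to $M$ and is effective.

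If $M$ fibers, approximate the fibration by an analytic submersion $\sigma\colon M\to\R/2\pi\Z$. Put $T=\nabla\sigma/|\nabla\sigma|^2$ for an analytic metric. The fields $T$, $(\cos\sigma)T$, $(\sin\sigma)T$ span a copy of $\s$.
\end{proof}

Until Theorem \ref{T2} we assume that $\|M\|>0$ and that $G$ acts nontrivially and analytically on $M$.

\begin{lemma}\label{L1}
No element $z^k$ with $k\neq0$ acts trivially on a nonempty open set, and $G$ has no fixed points.
\end{lemma}

\begin{proof}
Such a $z^k$ would act trivially on $M$ by analyticity. Then $K$ would generate a nontrivial circle action, contrary to (V2).

If $p$ is a fixed point, then $G$ acts linearly on the jets of functions of any given order at $p$. Finite-dimensional representations of $G$ factor through $SL(2,\R)$. So $z^2$ has the same Taylor series at $p$ as the identity, which contradicts the first claim.
\end{proof}

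\subsection{Open orbits}

\begin{lemma}\label{L2}
Every open orbit has a solvable fundamental group.
\end{lemma}

\begin{proof}
This group is the discrete stabilizer $\Gamma\subset G$ of a point $p$ of the orbit. By Lemma \ref{L1}, $\Gamma$ contains no nontrivial central element, so it projects isomorphically to a subgroup $\bar\Gamma\subset PSL(2,\R)$. Suppose that it is not solvable.

\emph{Step 1: $\Gamma$ contains $\exp H$ for some $H\in\s$ with nonzero real eigenvalues.} The group $\bar\Gamma$ is non-elementary, so it contains a hyperbolic element. After changing $p$ within its orbit, this element is represented by $g=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$.

A group is never the union of two proper subgroups, and triangular groups are solvable. Hence $\bar\Gamma$ contains an element represented by $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $bc\ne0$. We may assume $bc<0$. Indeed, if $bc>0$ then $ad=1+bc>0$, and we replace $h$ by $hgh^{-1}$, whose off-diagonal entries have product $-abcd(\lambda-\lambda^{-1})^2$. Now
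\[
\operatorname{tr}\,(g^thg^{-t}h^{-1})=2-bc\,(\lambda^t-\lambda^{-t})^2>2\qquad(t\neq0).
\]
So this commutator equals $\exp H_t$, where $H_t$ depends continuously on $t$, has nonzero real eigenvalues for $t\ne0$, and $H_0=0$. Commutators in $G$ do not depend on the choice of lifts. By uniqueness of path lifting, the same equality holds in $G$. Thus $\gamma=\exp H\in\Gamma$ for $H=H_1$.

\emph{Step 2: $\Gamma$ contains $z^k\exp(tH)$ for some $k>0$ and $t\in\R$.} The fixed point set $F\subset M$ of $\gamma$ is compact and analytic, so it has finitely many components. It contains the circle $C=\exp(\R H)p$. At each point of $C$ the action identifies the tangent space with $\s$ and the differential of $\gamma$ with $\operatorname{Ad}\gamma$. Since $\operatorname{Ad}\gamma-1$ has rank two, $F$ coincides with $C$ near $C$. Hence $C$ is a component of $F$.

The element $z$ commutes with $\gamma$ and so permutes the components of $F$. Therefore $z^kC=C$ for some $k>0$, which proves the claim.

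\emph{Step 3.} If $t$ is rational, then $\Gamma$ contains a nontrivial power of $z$, which is impossible. If $t$ is irrational, then $\Gamma$ contains elements $z^{k_j}\exp(t_jH)$ with $0\ne t_j\to0$. Their commutators with a given $\delta\in\Gamma$ lie in $\Gamma$ and tend to $1$, so they are eventually trivial. The centralizer of $\exp(t_jH)$ in $PSL(2,\R)$ is $\exp(\R H)$. Hence $\bar\Gamma$ is abelian, a contradiction.
\end{proof}

\subsection{Actions without open orbits}

Let $X_1,X_2,X_3$ be a basis of $\s$. The union of the open orbits is the set where the Lie determinant $\Delta=X_1\wedge X_2\wedge X_3$ does not vanish. If $\Delta\equiv0$, consider instead the analytic section
\[
\nu=(X_2\wedge X_3)\otimes X_1+(X_3\wedge X_1)\otimes X_2+(X_1\wedge X_2)\otimes X_3
\]
of $\Lambda^2TM\otimes\s$. It vanishes on the 1-dimensional orbits. At a point $p$ of a 2-dimensional orbit it equals $\omega\otimes Y$, where $\omega\neq0$ and $Y$ spans the isotropy algebra $\s_p$.

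Contracting with the Killing form $\kappa$ gives an analytic section $Q=\kappa(\nu,\nu)$ of $(\Lambda^2TM)^{\otimes2}$. It is nonzero at $p$ exactly when $\s_p$ is a line spanned by a non-nilpotent element.

\begin{lemma}\label{L3}
Let $\Delta\equiv0$. Every component of $\{Q\neq0\}$ has a solvable fundamental group. If $Q\equiv0$, then $M$ fibers over the circle.
\end{lemma}

\begin{proof}
On a component of $\{Q\ne0\}$, the map $p\mapsto\s_p$ is an equivariant analytic map onto an open orbit in the projective plane $P(\s)$. This orbit is a disc or a M\"obius band. An equivariant map onto a homogeneous space is a locally trivial fibration, and here the fibers are 1-manifolds. So the fundamental group is an extension of a cyclic group by a cyclic group.

Let $Q\equiv0$. By Lemma \ref{L1}, each $\s_p$ is a nilpotent line or a Borel subalgebra. In both cases it contains exactly one nilpotent line $n(p)$. The nilpotent lines form a circle. The map $n$ from $M$ to this circle has a closed graph, so it is continuous. It is also equivariant. Hence the circle can be identified with $\R/\Z$ so that $n\circ\varphi_t=n+t$, where $\varphi_t$ is the action of $\exp(tK)$.

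We smooth $n$ by averaging along the flow, as in \cite{Sw}. Choose a smooth map $\sigma_0=n+\delta$ to $\R/\Z$, where $\delta\colon M\to\R$ is continuous and $|\delta|<1/4$. Put
\[
\sigma(p)=n(p)+\int_0^1\delta(\varphi_tp)\,dt .
\]
Locally in $p$ this is the integral over $t$ of a real lift of the smooth map $\sigma_0(\varphi_tp)-t$, so $\sigma$ is smooth. Its derivative along the flow is $1+\delta(\varphi_1p)-\delta(p)>0$. Thus $\sigma$ is a submersion of a closed manifold, hence a fibration.
\end{proof}

\subsection{The singular set}

\begin{lemma}\label{L4}
Let $S\subsetneq M$ be a closed invariant analytic subset. Then $S=S_1\sqcup S_2$, where $S_1$ is a finite union of disjoint circles and $S_2$ is a closed submanifold of $M\setminus S_1$ whose components are homogeneous surfaces.
\end{lemma}

\begin{proof}
Let $S_2$ be the set of points near which $S$ is a 2-dimensional analytic submanifold, and let $S_1=S\setminus S_2$. Both sets are invariant, and $S_1$ is a compact subanalytic set of dimension at most one \cite[\S7]{BM}.

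The points of $S_1$ near which it is not a 1-dimensional submanifold form a finite invariant set. This set is empty because $G$ has no fixed points; the same observation is used in \cite{HW}. So $S_1$ is a finite union of circles.

Each component of $S_2$ is a surface on which $G$ acts analytically and without fixed points. The corresponding action of $\s$ is effective, and Proposition \ref{nonreal} applies.
\end{proof}

\begin{theorem}\label{T2}
For a closed orientable 3-manifold $M$ with $\|M\|>0$, the following are equivalent:
\begin{enumerate}
\item some non-solvable Lie algebra acts effectively and analytically on $M$;
\item $\fsl(2)$ acts effectively and analytically on $M$;
\item $M$ fibers over the circle.
\end{enumerate}
\end{theorem}

\begin{proof}
A non-solvable Lie algebra contains $\fso(3)$ or $\fsl(2)$, and the former is excluded by (V2). So (1) and (2) are equivalent. Proposition \ref{constr} shows that (3) implies (2).

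Assume (2), and suppose that $M$ does not fiber. Put $U=\{\Delta\ne0\}$ if $\Delta\not\equiv0$, and $U=\{Q\neq0\}$ otherwise. By Lemmas \ref{L2} and \ref{L3}, the invariant open set $U$ is nonempty and its components have solvable fundamental groups.

Apply Lemma \ref{L4} to $S=M\setminus U$. Let $U_1$ be a tubular neighborhood of $S_1$ in $M$, and let $U_2$ be a tubular neighborhood of $S_2$ in $M\setminus S_1$. Their components have virtually abelian fundamental groups. The components of $U$, $U_1$ and $U_2$ cover $M$, and each point lies in at most three of them. By (V3) we get $\|M\|=0$, a contradiction.
\end{proof}

Together with (V1) and Proposition \ref{constr}, this gives the following.

\begin{cor}\label{C2}
Let $M$ be a closed orientable hyperbolic 3-manifold that does not fiber over the circle. Then $\fsl(2)$ acts effectively and smoothly on $M$, but every finite-dimensional Lie algebra of analytic vector fields on $M$ is solvable.
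\end{cor}

An example is the Seifert--Weber dodecahedral space, which does not fiber because its first homology group is finite.

\section{Conclusion}\label{S4}

Lie classified the algebras of vector fields near a generic point of the plane, and Mostow \cite{Mo} determined the global transitive actions. Theorem \ref{T1} removes transitivity in the analytic category, at the level of Lie algebras. For closed surfaces it shows that no transcendental algebras survive: each algebra that acts embeds into the automorphism algebra of the real projective plane, a real quadric surface or a Hirzebruch surface.

We have not classified the actions up to conjugacy. For $SL(2,\R)$ on compact surfaces this is done in \cite{Sc,St}, and recent results for $SO^\circ(p,q)$ are in \cite{Le}. Locally transitive analytic actions on compact surfaces are also the subject of \cite{He}, which is cited in \cite{Le} and which we have not been able to consult.

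In dimension three, Theorem \ref{T2} does not cover manifolds of zero simplicial volume. Its conclusion fails for some of them, such as $S^3$ and the unit tangent bundles of closed hyperbolic surfaces. Which of these manifolds carry an analytic action of $\fsl(2)$, and which solvable algebras act on a given 3-manifold, is not decided here.

\appendix

\section{Lie algebras of vector fields in the real plane}\label{A}

By \cite[Table 1]{GKO}, near a generic point a nonzero finite-dimensional Lie algebra of analytic vector fields in the real plane is equivalent to a member of one of 28 families. With the numbering of that table, they fall under the cases of Proposition \ref{Lie} as follows.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Case & No. & Description\\ \hline\hline
(a) & 3, 7, 8 & $\fso(3)$, $\fso(3,1)$, $\fsl(3)$\\ \hline
(b) & 15, 16 & $\fp_0$ and $\fsl(2)\oplus\fsl(2)$ in product form\\ \hline
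(c) & 1, 4, 5, 6 & primitive subalgebras of $\mathfrak{gl}(2)\ltimes\R^2\simeq\fp_1$\\
 & 2, 11, 17, 18 & isomorphic to $\fsl(2)$\\
 & 14, 19 & isomorphic to $\mathfrak{gl}(2)$\\
 & 27, 28 & $[\fp_r,\fp_r]$ and $\fp_r$, $r\geq1$\\ \hline
(d) & 9, 10, 12, 13, 24, 25, 26 & subalgebras of $\fb_r$\\
 & 20, 21 & $\langle\p_y,\xi_1(x)\p_y,\dots,\xi_r(x)\p_y\rangle$, possibly extended by $y\p_y$\\ \hline
(e) & 22, 23 & $\langle\p_x\rangle\ltimes V\p_y$ and $\fa_V$\\ \hline
\end{tabular}
\end{center}

Nos.~1 and 4 contain an element that acts on the translations with non-real eigenvalues. All other algebras under (c) contain $\fsl(2)$, whose elliptic elements have non-real eigenvalues. Nos.~20 and 21 embed into $\fb_r$ by $\xi_j(x)\p_y\mapsto x^j\p_y$.

\end{document}
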